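\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\smallskip\noindent{\it Proof.} }{\hfill$\Box$\smallskip}
\newcommand{\bH}{\mathbb H}

\begin{document}
\title{Quasicrystals in the hyperbolic plane do not have strongly aperiodic matching rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We prove that if a finite set of matching rules in the hyperbolic plane admits an invariant measure of entropy less than $1/2$ along geodesics, then it admits a pattern with an infinite cyclic symmetry. Consequently no cut-and-project family, even with a finite-to-one decoration, obeys strongly aperiodic matching rules, and no strongly aperiodic subshift of finite type on a hyperbolic surface group carries an ergodic measure with pure point spectrum.

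\section{Introduction}
\subsection{The result}
The Penrose tilings have two descriptions. They are the tilings allowed by a finite list of matching rules, which exclude every translational symmetry. By a theorem of de Bruijn \cite{dB} they are also cut-and-project sets, obtained by projecting a slab of a lattice of higher dimension. We consider the problem of whether these two features can occur together in the hyperbolic plane.

Each of them occurs separately. Tiles that admit no cocompact symmetry group were given in \cite{BW} and \cite{MM}. Goodman-Strauss \cite{GS} found a {\it strongly aperiodic} set of tiles: it tiles the hyperbolic plane, but never with a symmetry of infinite order. Cohen and Goodman-Strauss \cite{CG} found strongly aperiodic subshifts of finite type on surface groups. In the last two constructions each pattern is organized around a point at infinity, which rules out invariant probability measures. On the other hand, the cut-and-project sets of Bj\"orklund, Hartnick and Pogorzelski \cite{BHP} come with invariant measures, and they can be free of symmetries. The closest earlier result that we know of is due to Bowen \cite{Bo}, who approximated invariant random circle packings of the hyperbolic plane by periodic ones. A packing leaves room for local repairs, which exact matching rules need not do.

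We show that the answer to the problem is negative, for every internal group and every window. The obstruction is more general: an invariant measure for strongly aperiodic rules must have entropy at least $1/2$ along geodesics, while cut-and-project sets have entropy zero. We do not decide whether strongly aperiodic rules can admit an invariant measure of large entropy.

\subsection{Patterns and local rules}
Let $\bH$ be the upper half-plane with curvature $-1$, let $o=i$, and let $G=PSL_2(\mathbb R)$. For $g\in G$ put $\bar g=g(o)$ and $|g|=d(o,\bar g)$. Balls and metric neighborhoods in $\bH$ are closed.

A {\it pattern} $P$ is a subset of $G$ whose points are colored from a finite set. The group $G$ acts on patterns by left translation. For $Z\subset\bH$, we write $P|Z$ for the restriction of $P$ to the points {\it over} $Z$, that is, to those $g$ with $\bar g\in Z$. Two patterns {\it agree on $Z$} if these restrictions are equal.

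A {\it local rule} consists of numbers $r>0$ and $R\geq 2r+1$ and a finite set $\mathcal P$ of finite patterns. A pattern $P$ is {\it legal} if
\begin{itemize}
\item $P$ has a point over every ball of radius $r$;
\item $(g^{-1}P)|B(o,R)\in\mathcal P$ for every $g\in P$.
\end{itemize}
In particular, a pattern is legal if on each ball of radius $R$ it agrees with some legal pattern. The legal patterns form a standard Borel $G$-space $\Omega$. An {\it invariant measure} is a $G$-invariant probability measure on $\Omega$. The rule is {\it strongly aperiodic} if $\Omega\neq\emptyset$ and no legal pattern is fixed by an element of infinite order.

This covers finite sets of tiles in which two touching tiles have finitely many permitted relative positions. One records a copy $g\tau$ of the prototile $\tau$ as a point $g$ of color $\tau$, and treats mirror images as separate prototiles. It also covers subshifts of finite type on surface groups, as explained in Section \ref{smain}.

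\subsection{Entropy along geodesics}
Let $\Xi=\{P\in\Omega:1\in P\}$ be the space of rooted legal patterns. An invariant measure $\mu$ induces a probability measure $\nu$ on $\Xi$, the law of the pattern seen from a typical point (Section \ref{sroot}).

For $g\in G$ let $Z_g$ be the $2R$-neighborhood of the segment $[o,\bar g]$. A {\it corridor} is a pair $c=(g,P|Z_g)$ with $P\in\Xi$ and $g\in P$. Its {\it length} is $|g|$, and its {\it frequency} is
$$\nu(c)=\nu\{P'\in\Xi: P'|Z_g=P|Z_g\}.$$
Let $S(L)$ be the total frequency of the corridors of length at most $L$. This is the expected number of points over $B(o,L)$, so it is comparable to $e^L$. Let $N(L)$ be the least number of corridors of length at most $L$ whose frequencies add up to at least $S(L)/2$. In analogy with Katok's entropy formula \cite{Ka}, we define the {\it entropy along geodesics} by
$$h(\mu)=\liminf_{L\to\infty}\frac{\log N(L)}{L}-1.$$
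The subtracted term accounts for the choice of the endpoint $g$. Frequencies are at most $1$, so $h(\mu)\geq0$.

\subsection{Cut-and-project sets}
Let $K$ be a locally compact second countable group, and let $\Lambda$ be a lattice in $G\times K$ that projects injectively to $G$. We write its elements as $\lambda=(\lambda_G,\lambda_K)$. Let $W\subset K$ be a relatively compact Borel set of positive Haar measure, the {\it window}. For $x=(g,k)\Lambda\in(G\times K)/\Lambda$ put
$$\Pi_x=\{g\lambda_G:\lambda\in\Lambda,\ k\lambda_K\in W\}.$$
These sets form a {\it cut-and-project family}.

A {\it finite decoration} of the family assigns to each $x$ in a $G$-invariant conull set a collection $\mathcal D(x)$ of $n$ colorings of $\Pi_x$. Here $n\geq1$ is fixed, the assignment is Borel, and $\mathcal D(gx)=g\mathcal D(x)$. For example, coloring the points according to a finite Borel partition of $W$ gives a decoration with $n=1$. The decoration {\it obeys} a local rule if all its patterns are legal. In that case a uniformly chosen member of $\mathcal D(x)$, for a Haar random $x$, defines an invariant measure on $\Omega$.

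We shall see that this measure has entropy zero (Proposition \ref{pzero}). For any measure with $h(\mu)<1/2$, we show that two independent rooted patterns agree with positive probability along a curve that cuts the plane in two (Proposition \ref{plink}). We then switch back and forth between two patterns across such curves, and obtain a legal pattern with a hyperbolic symmetry (Proposition \ref{pclose}). Theorem \ref{tmain} collects the conclusions.

\section{Rooted patterns}\label{sroot}
Fix a local rule and an invariant measure $\mu$.

Any two points $g,h$ of a legal pattern are joined by a {\it chain} of its points whose images stay within $r$ of $[\bar g,\bar h]$, with consecutive images at distance at most $2r+1\leq R$. To get one, divide the segment into pieces of length at most $1$ and choose a point of the pattern within $r$ of each division point.

\begin{lemma}\label{lcount}
{\rm(i)} There are $c_1,C_1>0$ such that a legal pattern has at most $C_1e^t$ points over any ball of radius $t\geq0$, and at least $c_1e^t$ if $t\geq r$.

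{\rm(ii)} For each $t$, only finitely many elements of $G$ have the form $g^{-1}h$, where $g,h$ belong to a legal pattern and $d(\bar g,\bar h)\leq t$.
\end{lemma}
\begin{proof}
There are boundedly many points over a ball of radius $R/2$, and at least one over a ball of radius $r$. Covering and packing give (i). In (ii), a chain expresses $g^{-1}h$ as a product of boundedly many points of members of $\mathcal P$.
\end{proof}

By (ii) there are finitely many corridors of length at most $L$. Also, if $U$ is a small enough neighborhood of $1\in G$, then the map $(u,P)\mapsto uP$ is injective on $U\times\Xi$. The pullback of $\mu$ is locally invariant under left translations of the first coordinate, so it is a product. Thus there are a unique probability measure $\nu$ on $\Xi$ and a constant $\kappa$ such that
\begin{equation}\label{epalm}
\mu(VB)=\kappa\,{\rm Haar}(V)\,\nu(B)
\end{equation}
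for all Borel sets $V\subset U$ and $B\subset\Xi$. We have $\kappa>0$, since countably many translates of $U\Xi$ cover $\Omega$. This is the usual measure on a cross section; see \cite{KPV}.

\begin{lemma}\label{lroot}
For each $g\in G$, the map $P\mapsto g^{-1}P$ from $\{P\in\Xi:g\in P\}$ onto $\{P\in\Xi:g^{-1}\in P\}$ preserves $\nu$.
\end{lemma}
\begin{proof}
Let $B$ be a Borel subset of the domain, and let $V\subset U\cap g^{-1}Ug$ be a neighborhood of $1$. Then $V(g^{-1}B)=g^{-1}(gVg^{-1})B$. Apply (\ref{epalm}), the invariance of $\mu$ and the unimodularity of $G$.
\end{proof}

\section{Two geometric lemmas}
Fix $\delta$ such that any four points of $\bH$ satisfy
$$d(w,x)+d(y,z)\leq\max\{d(w,y)+d(x,z),\ d(w,z)+d(x,y)\}+2\delta,$$
and put $D=2\delta+1$. The first lemma is a standard local-to-global principle, going back to Gromov (see \cite{De}).

\begin{lemma}\label{lline}
Let $(z_j)_{j\in\mathbb Z}$ be points of $\bH$ with $d(z_j,z_{j+1})\leq L$ and $d(z_{j-1},z_{j+1})\geq L+D$ for all $j$. Then the broken line through them converges at its two ends to distinct points of $\partial\bH$.
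\end{lemma}
\begin{proof}
We show by induction on $j\geq l$ that $d(z_l,z_{j+1})\geq d(z_l,z_j)+1$. For $j=l$ this follows from the triangle inequality. For $j>l$ use the four-point inequality with $(w,x,y,z)=(z_l,z_j,z_{j-1},z_{j+1})$. Its left side is at least $d(z_l,z_j)+L+2\delta+1$. By induction, the first term of the maximum is less than $d(z_l,z_j)+L$. Hence the second term is at least $d(z_l,z_j)+L+1$, which gives the claim. The broken line is therefore a quasi-geodesic, and so has two distinct endpoints.
\end{proof}

\begin{lemma}\label{llens}
For each $b>0$ there is $C_2$ with the following property. If $P\in\Xi$, $L>b$ and $L-b<|g|\leq L$, then at most $C_2e^{L/2}$ points $h\in P$ satisfy both $|h|\leq L$ and $d(\bar g,\bar h)<L+D$.
\end{lemma}
\begin{proof}
Let $z$ be the midpoint of $[o,\bar g]$. The hyperbolic median formula reads
$$\cosh d(\bar h,o)+\cosh d(\bar h,\bar g)=2\cosh(|g|/2)\cosh d(\bar h,z).$$
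Thus every point in question has $\cosh d(\bar h,z)\leq 2e^{L+D-(L-b)/2}$. Now apply Lemma \ref{lcount}(i).
\end{proof}

\section{The graphing on pairs of patterns}
Let $M\geq2$. We call two legal patterns {\it $M$-linked} if they agree on the $2R$-neighborhood of some curve in
$$\{z\in\bH:1/M<|z|<M\}$$
whose ends converge to a negative and to a positive real number. Here $|z|$ is the complex modulus. The relation is symmetric.

Let $Y=\Xi\times\Xi$ and $m=\nu\times\nu$.

\begin{proposition}\label{plink}
If $h(\mu)<1/2$, then there are $f\in G$, $M\geq 2$ and a Borel set $Y^*\subset Y$ with $m(Y^*)>0$ such that $f^{-1}P$ and $f^{-1}P'$ are $M$-linked for all $(P,P')\in Y^*$.
\end{proposition}

By Lemma \ref{lcount}(i), we can fix $b$ such that $S(L-b)\leq S(L)/4$ for all large $L$. Given such an $L$, call $g\in G$ a {\it step} at $y=(P,P')\in Y$ if
\begin{itemize}
\item $g\in P$ and $L-b<|g|\leq L$;
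\item $P$ and $P'$ agree on $Z_g$.
\end{itemize}
The step {\it leads to} the pair $g^{-1}y=(g^{-1}P,g^{-1}P')\in Y$. Since $g^{-1}Z_g=Z_{g^{-1}}$, the element $g^{-1}$ is then a step at $g^{-1}y$ leading back to $y$. Only finitely many $g$ occur as steps, and by Lemma \ref{lroot} each partial map $y\mapsto g^{-1}y$ preserves $m$. So the steps form a measure-preserving graphing of bounded degree. If $\deg_A(y)$ is the number of steps at $y$ leading into a Borel set $A$, then
\begin{equation}\label{emtp}
\int_A\deg_B\,dm=\int_B\deg_A\,dm.
\end{equation}

The next lemma is the pruning argument familiar from invariant percolation \cite{Ha}, \cite{BLPS}.

\begin{lemma}\label{lcore}
If $\int_Y\deg_Y\,dm>2k$, then there is a Borel set $Y_\infty$ of positive measure such that $\deg_{Y_\infty}(y)>k$ for all $y\in Y_\infty$.
\end{lemma}
\begin{proof}
Put $Y_0=Y$, $Y_{j+1}=\{y\in Y_j:\deg_{Y_j}(y)>k\}$ and $Y_\infty=\bigcap_jY_j$. By (\ref{emtp}),
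$$\int_{Y_j}\deg_{Y_j}dm-\int_{Y_{j+1}}\deg_{Y_{j+1}}dm\leq2\int_{Y_j\setminus Y_{j+1}}\deg_{Y_j}dm\leq2k\,m(Y_j\setminus Y_{j+1}).$$
The total loss is at most $2k$, so $\int_{Y_\infty}\deg_{Y_\infty}dm>0$ by bounded convergence. Degrees are finite, so for $y\in Y_\infty$ we have $\deg_{Y_\infty}(y)=\deg_{Y_j}(y)>k$ once $j$ is large.
\end{proof}

\noindent{\it Proof of Proposition \ref{plink}.}
Take $N(L)$ corridors of length at most $L$ with total frequency at least $S(L)/2$. Those longer than $L-b$ have total frequency at least $S(L)/4$. By independence and the Cauchy--Schwarz inequality,
$$\int_Y\deg_Y\,dm=\sum_{c}\nu(c)^2\geq\frac{S(L)^2}{16N(L)}\geq\frac{c_1^2e^{2L}}{16N(L)},$$
where $c$ runs over the corridors with length in $(L-b,L]$. As $h(\mu)<1/2$, we have $\liminf N(L)e^{-3L/2}=0$. So we can fix $L$ for which the right side exceeds $2C_2e^{L/2}$. Apply Lemma \ref{lcore} with $k=C_2e^{L/2}$. By Lemma \ref{llens}, for every $y\in Y_\infty$ and every step $g$ at $y$, some step $h$ at $y$ leads into $Y_\infty$ and satisfies $d(\bar g,\bar h)\geq L+D$.

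Let $y=(P,P')\in Y_\infty$. Choose two steps at $y$ that lead into $Y_\infty$ and are separated in this way. Continue in both directions: at each new pair, choose a step into $Y_\infty$ that is separated from the step leading back. We always take the first available step in a fixed enumeration, so all choices are Borel in $y$.

Multiplying the steps gives points $g_j\in P$, $j\in\mathbb Z$, with $g_0=1$, whose images $\bar g_j$ satisfy the hypothesis of Lemma \ref{lline}. The broken line $\ell(y)$ through these images has two distinct endpoints. By the definition of a step, $P$ and $P'$ agree on its $2R$-neighborhood.

Fix a countable dense subset of $G$. For some $f$ in this subset, the endpoints of $f^{-1}\ell(y)$ are a negative and a positive real number. The closure of $f^{-1}\ell(y)$ in the Riemann sphere then avoids $0$ and $\infty$, so it lies in $\{1/M<|z|<M\}$ for some integer $M\geq2$. There are countably many pairs $(f,M)$. Hence one of them works on a Borel subset of $Y_\infty$ of positive measure. \hfill$\Box$

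\section{The closing construction}
\begin{proposition}\label{pclose}
If the conclusion of Proposition \ref{plink} holds, then some legal pattern is fixed by a hyperbolic element of $G$.
\end{proposition}
\begin{proof}
Consider the hyperbolic half-planes
$$I=\{z\in\bH:|z|\leq1/M\},\qquad O=\{z\in\bH:|z|\geq M\},\qquad E=\bH\setminus I.$$

\noindent{\bf Step 1: switching between linked patterns.} We claim that if $P$ and $P'$ are $M$-linked, then some legal pattern agrees with $P$ on $I$ and with $P'$ on $O$.

Let $\ell$ be the curve along which they agree. Its endpoints separate $0$ from $\infty$ on $\partial\bH$, so $\ell$ separates $I$ from $O$. Use $P$ over the component of $\bH\setminus\ell$ containing $I$, and use $P'$ elsewhere. On a ball of radius $R$ that misses $\ell$, the new pattern agrees with one of $P,P'$. A ball of radius $R$ that meets $\ell$ lies in its $2R$-neighborhood, where the new pattern agrees with both. So the new pattern is legal.

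\medskip\noindent{\bf Step 2: a second link.} Choose a symmetric open neighborhood $V$ of $1\in G$ so small that $fVf^{-1}\subset U$ and every $v\in V$ satisfies
\begin{equation}\label{eV}
vE\subset\{|z|>1/(2M)\},\qquad v\{|z|>2e^{3R}M\}\subset\{|z|>e^{3R}M\}.
\end{equation}
By (\ref{epalm}) and the invariance of $\mu$, the Borel set
$$\mathcal M=\{(vf^{-1}P,\ v'f^{-1}P'):v,v'\in V,\ (P,P')\in Y^*\}$$
has positive $\mu\times\mu$-measure.

Let $a\in G$ be the map $z\mapsto ez$. The transformation $(X,X')\mapsto(aX,a^{-1}X')$ of $\Omega\times\Omega$ preserves $\mu\times\mu$. By Poincar\'e recurrence, there are $(X,X')\in\mathcal M$ and an integer $t$ with $e^t\geq4e^{3R}M^2$ such that $(a^tX,a^{-t}X')\in\mathcal M$. So there are $v_1,\dots,v_4\in V$ such that $v_1X$ is $M$-linked to $v_2X'$, and $v_3a^{-t}X'$ is $M$-linked to $v_4a^tX$. Put
$$P_0=v_1X,\qquad P_1=v_2X',\qquad \beta_1=v_2a^tv_3^{-1},\qquad \beta_2=v_4a^tv_1^{-1}.$$
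Then $P_0$ is $M$-linked to $P_1$, and $\beta_1^{-1}P_1$ is $M$-linked to $\beta_2P_0$. Step 1 gives legal patterns $T_0,T_1$ such that
\begin{itemize}
\item $T_0$ agrees with $P_0$ on $I$ and with $P_1$ on $O$;
\item $T_1$ agrees with $\beta_1^{-1}P_1$ on $I$ and with $\beta_2P_0$ on $O$.
\end{itemize}
By (\ref{eV}) and the choice of $t$, both $\beta_1E$ and $\beta_2E$ lie in $\{|z|>e^{3R}M\}$. Since $\log|z|$ is $1$-Lipschitz on $\bH$, their $2R$-neighborhoods lie in $O$.

\medskip\noindent{\bf Step 3: periodic gluing.} Let $\gamma=\beta_1\beta_2$. For $k\in\mathbb Z$ put
$$h_{2k}=\gamma^k,\qquad h_{2k+1}=\gamma^k\beta_1,\qquad Q_{2k}=h_{2k}T_0,\qquad Q_{2k+1}=h_{2k+1}T_1,$$
and let $E_j=h_jE$. On $O\cap\beta_1I$, both $Q_0$ and $Q_1$ agree with $P_1$. On $\beta_1O\cap\gamma I$, both $Q_1$ and $Q_2$ agree with $\gamma P_0$. Translating by powers of $\gamma$, we get
\begin{equation}\label{eagree}
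Q_{j-1}\mbox{ and }Q_j\mbox{ agree on }h_{j-1}O\setminus E_j\quad\mbox{for all }j.
\end{equation}
The $2R$-neighborhood of $E_j$ lies in $h_{j-1}O\subset E_{j-1}$. Hence $\bigcup_j E_j=\bH$ and $\bigcap_j E_j=\emptyset$, so the strips $E_j\setminus E_{j+1}$ partition $\bH$. Let $Q$ be the pattern that agrees with $Q_j$ on $E_j\setminus E_{j+1}$ for every $j$.

Let $B$ be a ball of radius $R$, and let $j$ be the largest index such that $B$ meets $E_j$. Then $B\subset h_{j-1}O\subset E_{j-1}$. By (\ref{eagree}), $Q$ agrees with $Q_j$ on all of $B$. Thus $Q$ is legal.

Finally, $\gamma E_j=E_{j+2}$ and $\gamma Q_j=Q_{j+2}$, so $\gamma Q=Q$. Each strip has width at least $2R$, so $d(o,\gamma^ko)$ grows linearly in $k$ and $\gamma$ is hyperbolic.
\end{proof}

\section{Upper estimate for the entropy}
\begin{proposition}\label{pzero}
If a finite decoration of a cut-and-project family obeys a local rule, then the associated invariant measure has $h(\mu)=0$.
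\end{proposition}
\begin{proof}
Let $\Delta=\{\lambda\in\Lambda:\lambda_K\in W^{-1}W\}$, which we identify with its projection to $G$. For $\lambda,\lambda'\in\Delta$, the $K$-coordinate of $\lambda^{-1}\lambda'$ lies in a fixed compact set. As $\Lambda$ is discrete, $\Delta$ has boundedly many points over any unit ball. Let $\Delta_g$ be the part of $\Delta$ over the $3R$-neighborhood of $[o,\bar g]$. There is then a constant $C$ such that, for $L\geq1$,
\begin{itemize}
\item $\Delta$ has at most $Ce^L$ points over $B(o,L)$;
\item $\Delta_g$ has at most $n_L=\lceil CL\rceil$ points whenever $|g|\leq L$.
\end{itemize}

We first identify $\nu$. The set $\Pi_x$ meets $U$ exactly when $x=(u,k)\Lambda$ for some $u\in U$ and $k\in W$. After shrinking $U$ so that $U^{-1}U\cap\Delta=\{1\}$, this representation is unique. Enumerate $\mathcal D((1,k)\Lambda)=\{P_k^1,\dots,P_k^n\}$ in a Borel way. By (\ref{epalm}), $\nu$ is the law of $P_k^i$, where $k$ has the normalized Haar distribution on $W$ and $i$ is uniform and independent of $k$. All points of $P_k^i$ belong to $\Delta$.

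If $k\lambda_K\in W$, then equivariance gives a permutation $\sigma_{k,\lambda}$ of $\{1,\dots,n\}$ with
$$\lambda_G^{-1}P_k^i=P_{k\lambda_K}^{\sigma_{k,\lambda}(i)}.$$
For $k\in W$, let the {\it label} $w(k)$ consist of the $n$ patterns $P_k^i|B(o,R)$ and the permutations $\sigma_{k,\lambda}$ for their points $\lambda_G$. There are finitely many labels. Give every other $k\in K$, and the null set where the decoration is undefined, a blank label. Let $s$ be the total number of labels, and put $w_\lambda(k)=w(k\lambda_K)$.

The corridor $(g,P_k^i|Z_g)$ is determined by $g$, $i$ and the labels $w_\lambda(k)$, $\lambda\in\Delta_g$. Indeed, the non-blank labels mark the points of the pattern. Since $Z_g$ is convex, each point over $Z_g$ is joined to the root by a chain inside $\Delta_g$. The recorded permutations transport the index $i$ along this chain, and the last label then gives the color of the point.

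Right translation is continuous on $L^1(K)$, and $W^{-1}W$ is relatively compact. So the functions $w_\lambda|_W$, $\lambda\in\Delta$, form a totally bounded set for convergence in measure. Given $\epsilon>0$, choose a finite set $\Phi$ of these functions such that each $w_\lambda|_W$ differs from some $\phi_\lambda\in\Phi$ with probability at most $\epsilon^2$. The vector $(\phi(k))_{\phi\in\Phi}$ takes a finite number $q$ of values, and $q$ does not depend on $L$.

For $g\in\Delta$ with $|g|\leq L$, call $(k,g)$ {\it exceptional} if $w_\lambda(k)\neq\phi_\lambda(k)$ for more than $\epsilon n_L$ elements $\lambda\in\Delta_g$. By Markov's inequality this has probability at most $\epsilon$ for each $g$. The corridors arising from non-exceptional pairs therefore have total frequency at least $S(L)-\epsilon Ce^L$. For small $\epsilon$ this is at least $S(L)/2$ for all large $L$.

Such a corridor is specified by $g$, by $i$, by one of $q$ vectors, and by the positions and values of at most $\epsilon n_L$ corrections. Hence
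$$N(L)\leq Ce^L\,n\,q\sum_{j\leq\epsilon n_L}\binom{n_L}{j}s^j.$$
For $\epsilon<1/2$ it follows that
$$h(\mu)\leq C\bigl(-\epsilon\log\epsilon-(1-\epsilon)\log(1-\epsilon)+\epsilon\log s\bigr).$$
The constants $C$ and $s$ do not depend on $\epsilon$, so $h(\mu)=0$.
\end{proof}

\section{The main theorem}\label{smain}
\begin{theorem}\label{tmain}
If a local rule in the hyperbolic plane admits an invariant measure $\mu$ with $h(\mu)<1/2$, then it admits a legal pattern fixed by a hyperbolic isometry. In particular:
\begin{itemize}
\item[{\rm(a)}] No finite decoration of a cut-and-project family obeys a strongly aperiodic local rule.
\item[{\rm(b)}] Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least two. If a subshift of finite type $X\subset A^\Gamma$ carries an ergodic invariant probability measure with pure point spectrum, then some point of $X$ has infinite stabilizer.
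\end{itemize}
\end{theorem}
\begin{proof}
The first assertion follows from Propositions \ref{plink} and \ref{pclose}. Together with Proposition \ref{pzero}, it gives (a).

For (b), embed $\Gamma$ in $G$ as a cocompact lattice and view each $x\in X$ as a pattern with point set $\Gamma$. Choose $r$ such that $\Gamma o$ meets every ball of radius $r$. Choose $R\geq2r+1$ so large that a symmetric generating set of $\Gamma$ and a defining window of $X$ lie over $B(o,R)$. Let $\mathcal P=\{x|B(o,R):x\in X\}$. Following chains shows that a rooted legal pattern has all its points in $\Gamma$. Its point set is closed under the generators, so it equals $\Gamma$, and its coloring lies in $X$. Thus the legal patterns are exactly the translates $gx$ with $g\in G$ and $x\in X$.

By Mackey's theorem \cite{Ma}, an ergodic action of $\Gamma$ with pure point spectrum is isomorphic to the action by left translations on $K/K_0$ with Haar measure. Here $K$ is a compact metrizable group, $K_0$ is a closed subgroup, and $\Gamma$ acts through a homomorphism $\rho:\Gamma\to K$. So there is a Borel map $\psi:K\to A$ such that the given measure is the law of $x_k(\gamma)=\psi(k\rho(\gamma))$ for a Haar random $k\in K$.

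The assignment $(g,k)\Lambda\mapsto gx_k$ is then a decoration, with $n=1$, of the cut-and-project family given by $\Lambda=\{(\gamma,\rho(\gamma)):\gamma\in\Gamma\}$ and $W=K$. It obeys our rule. By (a), some legal pattern $gx$ is fixed by an element $\gamma\in G$ of infinite order. Then $g^{-1}\gamma g$ belongs to $\Gamma$ and fixes $x$.
\end{proof}

\noindent{\bf Note.} Surface groups have Toeplitz subshifts on which they act freely and which carry measures with pure point spectrum \cite{CCG}. By (b), no such subshift is contained in a strongly aperiodic subshift of finite type. The finiteness of the decoration in (a) cannot be dropped: a lattice $\Gamma$ is itself a cut-and-project set, and the rules of \cite{CG} color it in infinitely many ways, none of them periodic.

\end{document}
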